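\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,url}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The probabilistic toric conformal block]{A short proof of the probabilistic formula for conformal blocks on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

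\begin{abstract}
The $1$-point toric Virasoro conformal block is a power series, defined as the graded trace of a primary field. Ghosal, Remy, Sun and Sun proved that for central charge above $25$ it is a normalized moment of Gaussian multiplicative chaos (GMC). We give a short proof of their theorem in its full range of parameters. A Gaussian integration by parts shows that a GMC moment on the circle, viewed as a function of a shift of the field, generates the matrix elements of the primary field. A Gaussian integral then identifies their formula with the trace, and extends it analytically to the whole unit disk. The proof uses no BPZ equation, operator product expansion, exact formula for GMC, or analytic continuation in the parameters.
\end{abstract}

\maketitle

\section{Introduction}

In two dimensional conformal field theory (CFT), the bootstrap program of Belavin, Polyakov and Zamolodchikov (BPZ) \cite{BPZ84} builds correlation functions out of structure constants and power series known as {\bf conformal blocks}. The coefficients of these series come from representations of the Virasoro algebra, and their definition says little about convergence. The same series arise in gauge theory through the correspondence of Alday, Gaiotto and Tachikawa (AGT) \cite{AGT10}.

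The blocks with central charge
\[
c=1+6Q^2,\qquad Q=\frac{\gamma}{2}+\frac{2}{\gamma},\qquad \gamma\in(0,2),
\]
are those of Liouville CFT, which was constructed from {\bf Gaussian multiplicative chaos} (GMC) in \cite{DKRV16,DRV16}. Ghosal, Remy, Sun and Sun \cite{GRSS24} discovered that on the torus with one marked point the block is itself a moment of GMC. They proved this by characterizing both sides through difference equations. In this paper we show directly that the GMC moment satisfies the definition of the block.

\subsection{Summary of results}
We first recall that definition. Throughout, we fix
\begin{equation}\label{eq:range}
\gamma\in(0,2),\qquad \alpha\in(-\tfrac4\gamma,Q),\qquad P\in\RR,
\end{equation}
and set $\Delta_\alpha=\frac\alpha2(Q-\frac\alpha2)$ and $\Delta=\frac14(Q^2+P^2)$. Let $\cV=\bigoplus_{d\ge0}\cV_d$ be the Virasoro Verma module with central charge $c$ and highest weight $\Delta$, graded by level, and let $\widehat\cV=\prod_{d\ge0}\cV_d$. A linear map $\Phi:\cV\to\widehat\cV$ has components $\Phi_{d',d}:\cV_d\to\cV_{d'}$. The \emph{primary field} of weight $\Delta_\alpha$ is the unique such map with
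\begin{equation}\label{eq:primary}
[L_n-L_0,\Phi]=n\Delta_\alpha\Phi\quad\text{for all }n\in\ZZ,\qquad \Phi_{0,0}=1;
\end{equation}
see Appendix~\ref{app:vir}. The \emph{$1$-point toric conformal block} is the formal series
\begin{equation}\label{eq:block}
\cF^\alpha_{\gamma,P}(q)=\sum_{d\ge0}q^{2d}\,\Tr\Phi_{d,d}.
\end{equation}
Write $\varphi(q)=\prod_{n\ge1}(1-q^{2n})$ and $\eta(q)=q^{1/12}\varphi(q)$. The AGT correspondence for this block, proved in \cite{FL10,Neg16}, is the identity of formal series
\begin{equation}\label{eq:agt}
\cF^\alpha_{\gamma,P}(q)=\varphi(q)^{1-\alpha(Q-\frac\alpha2)}\,\cZ^\alpha_{\gamma,P}(q),
\end{equation}
where $\cZ^\alpha_{\gamma,P}$ is the Nekrasov partition function of Section~\ref{sec:nek}. In \cite{GRSS24} the block is specified by the right side of \eqref{eq:agt}.

We turn to the probabilistic side. For $q=e^{\ii\pi\tau}\in(0,1)$, let
\begin{equation}\label{eq:theta}
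\Theta_\tau(x)=-2q^{1/4}\varphi(q)\sin(\pi x)\prod_{k\ge1}\bigl(1-2q^{2k}\cos(2\pi x)+q^{4k}\bigr)
\end{equation}
be the Jacobi theta function. Let $Y_\tau$ be the centered Gaussian field on $[0,1]$ with covariance $-2\log|\Theta_\tau(x-y)|+2\log(q^{1/6}\eta(q))$, and let $e^{\frac\gamma2Y_\tau(x)}dx$ be its GMC measure. The \emph{probabilistic conformal block} of \cite{GRSS24} is
\begin{equation}\label{eq:G}
\cG^\alpha_{\gamma,P}(q)=\frac1{Z^\alpha_{\gamma,P}(q)}\,
\EE\Bigl[\Bigl(\int_0^1|\Theta_\tau(x)|^{-\frac{\alpha\gamma}2}e^{\pi\gamma Px}e^{\frac\gamma2Y_\tau(x)}dx\Bigr)^{-\frac\alpha\gamma}\Bigr],
\end{equation}
with the normalization $Z^\alpha_{\gamma,P}(q)$ given in \eqref{eq:norm}.

\begin{theorem}\label{thm:main}
For all $\gamma,\alpha,P$ as in \eqref{eq:range}, the function $\cG^\alpha_{\gamma,P}$ extends analytically from $(0,1)$ to the disk $\{|q|<1\}$, and its Taylor series at $0$ is $\cF^\alpha_{\gamma,P}(q)$. In particular, both sides of \eqref{eq:agt} converge for $|q|<1$.
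\end{theorem}

This contains \cite[Theorem 1.1]{GRSS24}. There the extension is to some neighborhood of $0$ in general, and to a neighborhood of $\{|q|<\frac12\}\cup[0,1)$ when $\alpha\ge0$.

Convergence in the unit disk has been obtained by other methods in several regimes. It holds for almost every $P$ by the conformal bootstrap \cite{GKRV21}, on which the global theory of blocks in \cite{BGKRX26} is built. It is proved for a range of external momenta in the manuscript \cite{GRSS-mod}, using Liouville CFT. For non-real $\gamma$ it follows from estimates on the Nekrasov sum \cite{LF26}. The main contribution of the present paper is the proof that $\cG^\alpha_{\gamma,P}=\cF^\alpha_{\gamma,P}$.

\subsection{Summary of method}
The proof in \cite{GRSS24} inserts a degenerate field in \eqref{eq:G}, derives a BPZ equation, and expands it into a system of inhomogeneous hypergeometric equations. Operator product expansions and the exact boundary reflection coefficient then give shift equations in $\alpha$. The block is shown to solve them through Dotsenko--Fateev integrals, Zamolodchikov's recursion and continuation in $\gamma$. We replace this by three steps. All three concern one function $W(h)$: the GMC moment on the circle, with the field shifted by a deterministic function $h$.

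\begin{enumerate}
\item[1.] The Cameron--Martin theorem writes $\cG^\alpha_{\gamma,P}(q)$ as a Gaussian average of $W$, and $W$ as a Laplace transform. Both uses of that theorem come from \cite[Section 2]{GRSS24}, where they are followed by H\"older estimates. We instead compute the average exactly. The resulting formula is analytic for $|q|<1$.

\item[2.] We integrate by parts along a vector field on the circle that vanishes at the marked point. This gives Ward identities for $W$. Every integrand that appears is bounded, so one argument covers all of \eqref{eq:range}. The model is the derivation of Virasoro constraints from loop equations in matrix models \cite{Mak91}. Gaussian integration by parts was used for the Ward identities of Liouville CFT in \cite{KRV19}, and the symmetrization we need also occurs in the proof of the BPZ equation in \cite{GRSS24}.

\item[3.] We read the Taylor series of $W$ as the normal ordered symbol of an operator on Fock space. The Ward identities become \eqref{eq:primary}, and the formula of Step 1 becomes \eqref{eq:block}. When $-\alpha/\gamma$ is a positive integer, such operators and their traces are classical \cite{DF84,Fel89}. The closest precedent for other values is Teschner's partly formal construction of primary fields from complex powers of the screening operator \cite{Tes04}. Symbols of Liouville fields were studied in \cite{JW01}. We take the power of a positive random variable, so no theory of unbounded operators is needed.
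\end{enumerate}

These steps are carried out in Sections~\ref{sec:construction}, \ref{sec:ward} and~\ref{sec:equiv}. They prove that \eqref{eq:G} equals \eqref{eq:block}, using only the textbook facts stated in Appendices~\ref{app:gmc} and~\ref{app:vir}. The algebraic identity \eqref{eq:agt} is quoted, as it is in \cite{GRSS24}. It serves only to restate the conclusion in terms of $\cZ^\alpha_{\gamma,P}$.

\subsection{Outlook}
Our argument does not evaluate the expectation in \eqref{eq:norm} or give the BPZ equation on the torus. These are separate results of \cite{GRSS24}, and Theorem~\ref{thm:main} does not need them. Since Step 2 does not involve the torus, it is natural to try it on the $4$-point spherical block as well. We have not done so.

\section{The probabilistic conformal block}\label{sec:construction}

In this section we define $\cG^\alpha_{\gamma,P}$ precisely, prove that it is analytic, and reduce Theorem~\ref{thm:main} to an identity for its coefficients. We use the angle $\theta=2\pi x\in[0,2\pi]$ and the parameters
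\[
a=\frac\alpha2,\qquad b=\frac\gamma2,\qquad s=-\frac\alpha\gamma=-\frac ab .
\]
Thus $Q=b+b^{-1}$ and $\Delta_\alpha=a(Q-a)$, and \eqref{eq:range} gives
\begin{equation}\label{eq:range2}
0<b<1,\qquad s<b^{-2},\qquad 2ab<1+b^2 .
\end{equation}
The total mass of a measure $\nu$ is written $|\nu|$. Complex Gaussian variables are always centered and rotation invariant.

\subsection{Gaussian fields and multiplicative chaos}
Fix $q\in(0,1)$. Let $y_n$ and $F_n$, $n\ge1$, be independent complex Gaussians with
\[
\EE|y_n|^2=\frac1n,\qquad \EE|F_n|^2=\sigma_n:=\frac{2q^{2n}}{n(1-q^{2n})}.
\]
The fields $Y=2\Re\sum_{n\ge1}y_ne^{\ii n\theta}$ and $F=2\Re\sum_{n\ge1}F_ne^{\ii n\theta}$ have covariances $G(\theta-\theta')$ and $R(\theta-\theta')$, where
\[
G(\theta)=-2\log|1-e^{\ii\theta}|,\qquad R(\theta)=-4\sum_{k\ge1}\log|1-q^{2k}e^{\ii\theta}|.
\]
Comparing with \eqref{eq:theta}, we find
\begin{equation}\label{eq:theta-cov}
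|\Theta_\tau(x)|=q^{1/4}\varphi(q)\,e^{-\frac12(G+R)(\theta)},\qquad R(0)=-4\log\varphi(q).
\end{equation}
Hence we may take $Y_\tau(x)=Y(\theta)+F(\theta)$. We also write $Y_\infty(x)=Y(\theta)$.

The field $F$ is smooth, and
\begin{equation}\label{eq:expmom}
\EE\exp\Bigl(\lambda\sum_{n\ge1}n|F_n|\Bigr)<\infty\qquad\text{for all }\lambda>0.
\end{equation}
Indeed $\sum_nn\sqrt{\sigma_n}<\infty$, so the sum is a constant times a convex combination of moduli of standard Gaussians, and Jensen's inequality applies.

Let $Y^N$ be the sum of the first $N$ modes of $Y$. The GMC measure of $Y$ is
\begin{equation}\label{eq:M}
M(d\theta)=\lim_{N\to\infty}e^{bY^N(\theta)-\frac{b^2}2\EE[Y^N(\theta)^2]}\,d\theta ;
\end{equation}
see Appendix~\ref{app:gmc}. In the variable $x$, the measures of \cite{GRSS24} are
\begin{equation}\label{eq:Mtau}
e^{\frac\gamma2Y_\infty(x)}dx=\tfrac1{2\pi}M(d\theta),\qquad
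e^{\frac\gamma2Y_\tau(x)}dx=\tfrac1{2\pi}e^{bF(\theta)-\frac{b^2}2R(0)}M(d\theta).
\end{equation}

\subsection{Normalization and analyticity of $\cG^\alpha_{\gamma,P}(q)$}
The normalization in \eqref{eq:G} is
\begin{multline}\label{eq:norm}
Z^\alpha_{\gamma,P}(q)=q^{\frac1{12}(\frac{\alpha\gamma}2+\frac{\alpha^2}2-1)}\,\eta(q)^{\alpha^2+1-\frac{\alpha\gamma}2}\\
\times\EE\Bigl[\Bigl(\int_0^1(2\sin\pi x)^{-\frac{\alpha\gamma}2}e^{\pi\gamma Px}e^{\frac\gamma2Y_\infty(x)}dx\Bigr)^{-\frac\alpha\gamma}\Bigr].
\end{multline}
We deform this last expectation by shifting the field.

\begin{define}
For a continuous real function $h$ on the circle, set
\[
\mu_h(d\theta)=e^{bh(\theta)+bP\theta+abG(\theta)}M(d\theta),\qquad
W(h)=e^{ah(0)}\,\frac{\EE[|\mu_h|^s]}{\EE[|\mu_0|^s]} .
\]
We call $W$ the \emph{deformed moment}. We also define a probability measure by $\langle X\rangle=\EE[X|\mu_0|^s]/\EE[|\mu_0|^s]$.
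\end{define}

By Lemma~\ref{lem:finite}, $0<|\mu_0|<\infty$ almost surely and $\EE[|\mu_0|^s]<\infty$. The definition therefore makes sense, and since $bs=-a$,
\begin{equation}\label{eq:Wbound}
0<W(h)\le e^{2|a|\|h\|_\infty}.
\end{equation}

For $n\ge1$ let $\xi_n=n\bar y_n+a$. By the Borel--Cantelli lemma, $|\xi_n|=O(n)$ almost surely. Hence
\begin{equation}\label{eq:rho}
\rho(t)=\prod_{n\ge1}\frac1{1+t^n}\exp\Bigl(\frac{2t^n}{1+t^n}\,\frac{|\xi_n|^2}n\Bigr)=:\sum_{d\ge0}\rho_d\,t^d
\end{equation}
is almost surely analytic in $\{|t|<1\}$.

\begin{prop}\label{prop:analytic}
The function $\langle\rho(t)\rangle$ is well defined and analytic for $|t|<1$, with Taylor coefficients $\langle\rho_d\rangle$. Moreover,
\[
\cG^\alpha_{\gamma,P}(q)=\langle\rho(q^2)\rangle\qquad\text{for }q\in(0,1).
\]
\end{prop}

The proof is given in Section~\ref{sec:analytic}.

\subsection{The Nekrasov partition function}\label{sec:nek}
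For a partition $\lambda$ with transpose $\lambda'$ and a box $\square=(k,l)$, let $H_\lambda(\square)=\lambda'_l-k$ and $V_\lambda(\square)=\lambda_k-l$. For a pair of partitions $\lambda^1,\lambda^2$ and $i,j\in\{1,2\}$, let
\[
E_{ij}(\square)=(j-i)\,\ii P-bH_{\lambda^j}(\square)+b^{-1}\bigl(V_{\lambda^i}(\square)+1\bigr).
\]
The Nekrasov partition function is
\begin{equation}\label{eq:nek}
\cZ^\alpha_{\gamma,P}(q)=\sum_{\lambda^1,\lambda^2}q^{2|\lambda^1|+2|\lambda^2|}\prod_{i,j=1}^2\prod_{\square\in\lambda^i}
\frac{(E_{ij}(\square)-\frac\alpha2)(Q-E_{ij}(\square)-\frac\alpha2)}{E_{ij}(\square)(Q-E_{ij}(\square))}.
\end{equation}
Each coefficient is understood as a rational function of $(\gamma,P,\alpha)$.

\begin{prop}[AGT correspondence]\label{prop:agt}
The series \eqref{eq:block} and \eqref{eq:nek} satisfy \eqref{eq:agt}, coefficient by coefficient, as rational functions of $(\gamma,P,\alpha)$.
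\end{prop}

This is \cite[(2.5)--(2.6)]{FL10}, whose $q$, $\alpha$, $P_1-P_2$ are our $q^2$, $\frac\alpha2$, $\ii P$. The proof there shows that both sides obey Zamolodchikov's recursion; for the left side see also \cite{HJS10}. An independent proof is the case $k=1$ of \cite[Corollary 1.17]{Neg16}.

\begin{remark}
The version of \cite{GRSS24} that we consulted prints $\alpha$ for $\frac\alpha2$ in the numerator of \eqref{eq:nek}. This is a misprint. With $m$ in that position, the $q^2$-coefficient of the right side of \eqref{eq:agt} tends to $1+2\Delta_\alpha-2m(Q-m)$ as $P\to\infty$. The recursion stated and used in \cite{GRSS24} requires the limit to be $1$, as it is for $m=\frac\alpha2$.
\end{remark}

\subsection{Reduction to a trace identity}
Sections~\ref{sec:ward} and~\ref{sec:equiv} are devoted to the following statement.

\begin{theorem}\label{thm:trace}
The primary field \eqref{eq:primary} satisfies $\Tr\Phi_{d,d}=\langle\rho_d\rangle$ for all $d\ge0$.
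\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Proposition~\ref{prop:analytic} and Theorem~\ref{thm:trace}]
The function $\langle\rho(q^2)\rangle$ extends $\cG^\alpha_{\gamma,P}$ analytically to the unit disk. Its Taylor series is $\sum_dq^{2d}\langle\rho_d\rangle=\sum_dq^{2d}\Tr\Phi_{d,d}$. This is \eqref{eq:block}, and by Proposition~\ref{prop:agt} it is also the right side of \eqref{eq:agt}.
\end{proof}

\subsection{Analyticity: proof of Proposition~\ref{prop:analytic}}\label{sec:analytic}
We apply the Cameron--Martin formula \eqref{eq:CM} once to $F$ and once to $Y$.

\begin{lemma}\label{lem:CM}
\textup{(a)} For $q\in(0,1)$ we have $\cG^\alpha_{\gamma,P}(q)=\varphi(q)^{-1}\EE[W(F)]<\infty$.

\textup{(b)} If $h=2\Re\sum_{n\ge1}h_ne^{\ii n\theta}$ with $\sum_nn|h_n|<\infty$, then
\begin{equation}\label{eq:laplace}
W(h)=\Bigl\langle\exp\sum_{n\ge1}\bigl(h_n\xi_n+\bar h_n\bar\xi_n-n|h_n|^2\bigr)\Bigr\rangle .
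\end{equation}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:theta-cov} and \eqref{eq:Mtau}, the expectation in \eqref{eq:G} equals
\[
(2\pi)^{-s}\bigl(q^{1/4}\varphi(q)\bigr)^{2a^2}\varphi(q)^{-2ab}\,\EE[|\mu_{F+aR}|^s].
\]
Formula \eqref{eq:CM} with $\mathcal N=aF(0)$ gives
\[
\EE[|\mu_{F+aR}|^s]=e^{-\frac{a^2}2R(0)}\EE[e^{aF(0)}|\mu_F|^s]=\varphi(q)^{2a^2}\,\EE[|\mu_0|^s]\,\EE[W(F)].
\]
The normalization \eqref{eq:norm} equals $(2\pi)^{-s}q^{a^2/2}\varphi(q)^{4a^2+1-2ab}\,\EE[|\mu_0|^s]$. Dividing gives the identity. Finiteness follows from \eqref{eq:Wbound} and \eqref{eq:expmom}.

(b) Replacing each $y_n$ by $y_n+h_n$ in \eqref{eq:M} turns $\mu_0$ into $\mu_h$, because the Fourier series of $h$ converges uniformly. Apply \eqref{eq:CM} with $\mathcal N=\sum_nn(h_n\bar y_n+\bar h_ny_n)$, for which $\EE[\mathcal Ny_n]=h_n$ and $\frac12\EE[\mathcal N^2]=\sum_nn|h_n|^2$. Since $ah(0)=a\sum_n(h_n+\bar h_n)$, we get \eqref{eq:laplace}.
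\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
Put $h=F$ in \eqref{eq:laplace}. By Tonelli's theorem we may average over $F$ first, with $(\xi_n)$ fixed. For one mode, completing the square gives
\begin{align*}
\EE_F\bigl[e^{F_n\xi_n+\bar F_n\bar\xi_n-n|F_n|^2}\bigr]
&=\frac1{1+n\sigma_n}\exp\Bigl(\frac{\sigma_n|\xi_n|^2}{1+n\sigma_n}\Bigr)\\
&=\frac{1-q^{2n}}{1+q^{2n}}\exp\Bigl(\frac{2q^{2n}}{1+q^{2n}}\,\frac{|\xi_n|^2}n\Bigr).
\end{align*}
The modes are independent. The partial products over $n$ are dominated by $\exp(2\sum_n|F_n||\xi_n|)$, which is $\EE_F$-integrable by \eqref{eq:expmom} because $|\xi_n|=O(n)$. Hence $\EE[W(F)]=\varphi(q)\langle\rho(q^2)\rangle$. By Lemma~\ref{lem:CM}(a), $\langle\rho(q^2)\rangle=\cG^\alpha_{\gamma,P}(q)<\infty$ for every $q\in(0,1)$.

For $|z|<1$ we have
\[
\Re\frac{2z}{1+z}=1-\frac{1-|z|^2}{|1+z|^2}\le\frac{2|z|}{1+|z|}.
\]
Taking $z=t^n$ in \eqref{eq:rho}, we obtain
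\[
\sup_{|t|\le r}|\rho(t)|\le\rho(r)\prod_{n\ge1}\frac{1+r^n}{1-r^n}\qquad\text{for }0<r<1 .
\]
We have just shown that $\langle\rho(r)\rangle<\infty$. So we may average Cauchy's integral formula for $\rho$ on the circle $|t|=r$. This shows that $\langle\rho(t)\rangle$ is analytic for $|t|<r$, with coefficients $\langle\rho_d\rangle$.
\end{proof}

\section{Ward identities for the deformed moment}\label{sec:ward}

In this section $h=\sum_{k\in\ZZ}h_ke^{\ii k\theta}$ is a real trigonometric polynomial, so $h_{-k}=\bar h_k$. We write $\partial_k=\partial/\partial h_k$, which is a Wirtinger derivative for $k\ne0$. Thus $\partial_kh=e^{\ii k\theta}$ for all $k\in\ZZ$.

\begin{theorem}\label{thm:ward}
The function $W$ is smooth on each finite dimensional space of real trigonometric polynomials. It satisfies $\partial_0W=0$ and, for $n\ge1$,
\begin{equation}\label{eq:ward}
\Bigl((nQ-\ii P)\partial_n-\sum_{k=1}^{n-1}\partial_k\partial_{n-k}+\sum_{k\in\ZZ}kh_k(\partial_{k+n}-\partial_k)\Bigr)W=n\Delta_\alpha W .
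\end{equation}
\end{theorem}

We deduce this from a loop equation for GMC. Let $\nu$ be a finite nonzero measure on $[0,2\pi]$, and let $g$ and $J$ be bounded functions of one and two variables. Set
\[
I(\nu;g,J)=|\nu|^{s-1}\int g\,d\nu+\frac{b^2(s-1)}2\,|\nu|^{s-2}\iint J\,d\nu\,d\nu .
\]
For a constant $C=C(b,s)$,
\begin{equation}\label{eq:Ibound}
|I(\nu;g,J)|\le C(\|g\|_\infty+\|J\|_\infty)\,|\nu|^s .
\end{equation}

\begin{prop}[Loop equation]\label{prop:loop}
Let $\psi$ be a complex trigonometric polynomial with $\psi(0)=0$, and let $J(\theta,\theta')=(\psi(\theta)-\psi(\theta'))G'(\theta-\theta')$. For $f=bh+bP\theta+abG$ we have
\begin{equation}\label{eq:loop}
\EE\bigl[I(e^fM;\,\psi'+\psi f',\,J)\bigr]=0 .
\end{equation}
\end{prop}

Since $G'(\theta)=-\cot\frac\theta2$, both $J$ and $\psi f'$ are bounded. The points where they are undefined do not matter, because $M$ has no atoms (Lemma~\ref{lem:finite}).

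\subsection{Proof of Proposition~\ref{prop:loop}}
We first prove \eqref{eq:loop} for a real function $f\in C^1([0,2\pi])$, not necessarily periodic. Write $\nu=e^fM$ and $g=\psi'+\psi f'$.

\smallskip\noindent\emph{Step 1: smoothing the field.}
We may assume that $y_n=B_n(1)/\sqrt n$, where the $B_n$ are independent complex Brownian motions with $\EE|B_n(t)|^2=t$. For $0<r<1$, let $\cB_r=\sigma(B_n(t):n\ge1,\ t\le r^n)$ and
\[
Y_r(\theta)=2\Re\sum_{n\ge1}\frac{B_n(r^n)}{\sqrt n}e^{\ii n\theta}.
\]
This field is smooth, and its $C^1$ norm has all exponential moments by the argument for \eqref{eq:expmom}. Its covariance is $G_r(\theta-\theta')$, where $G_r(\theta)=-2\log|1-re^{\ii\theta}|$. Note that $G_r'$ is odd and
\begin{equation}\label{eq:Gr}
|G_r'(\theta)|=\frac{2r|\sin\theta|}{(1-r)^2+4r\sin^2\frac\theta2}\le\bigl|\cot\tfrac\theta2\bigr|.
\end{equation}
Let $\nu_r=e^{f+bY_r-\frac{b^2}2G_r(0)}d\theta$. Condition \eqref{eq:M} on $\cB_r$ and use the $L^1$ convergence in Proposition~\ref{prop:gmc}(a). This gives
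\begin{equation}\label{eq:mart}
\int\phi\,d\nu_r=\EE\Bigl[\int\phi\,d\nu\Bigm|\cB_r\Bigr]\qquad\text{for }\phi\in C([0,2\pi]).
\end{equation}

\smallskip\noindent\emph{Step 2: integration by parts.}
Since $\psi(0)=\psi(2\pi)=0$, the derivative of $\psi e^{f+bY_r}$ has integral zero. That is,
\begin{equation}\label{eq:total}
\int g\,d\nu_r+b\int\psi\,Y_r'\,d\nu_r=0 .
\end{equation}
We have $\EE[Y_r'(\theta)Y_r(\theta')]=G_r'(\theta-\theta')$, which vanishes at $\theta'=\theta$. Gaussian integration by parts with respect to $Y_r'(\theta)$ therefore gives
\begin{multline*}
\EE\Bigl[|\nu_r|^{s-1}\int\psi\,Y_r'\,d\nu_r\Bigr]\\
=b(s-1)\,\EE\Bigl[|\nu_r|^{s-2}\iint\psi(\theta)G_r'(\theta-\theta')\,\nu_r(d\theta)\nu_r(d\theta')\Bigr].
\end{multline*}
Explicitly, one differentiates \eqref{eq:CM} with $\mathcal N=\epsilon Y_r'(\theta)$ at $\epsilon=0$ and integrates in $\theta$. The exponential moments of $\|Y_r\|_{C^1}$ justify both operations. As $G_r'$ is odd, the kernel on the right may be replaced by $\frac12J_r$, where $J_r(\theta,\theta')=(\psi(\theta)-\psi(\theta'))G_r'(\theta-\theta')$. Multiplying \eqref{eq:total} by $|\nu_r|^{s-1}$ and taking expectations, we get
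\[
\EE[I(\nu_r;g,J_r)]=0 .
\]

\smallskip\noindent\emph{Step 3: removing the smoothing.}
Let $r\uparrow1$ along a sequence. Apply martingale convergence to \eqref{eq:mart} for a countable dense set of $\phi$ containing $1$. Almost surely $\nu_r\to\nu$ weakly, and hence $\nu_r\otimes\nu_r\to\nu\otimes\nu$ weakly.

By \eqref{eq:Gr} the kernels $J_r$ are uniformly bounded. They converge to $J$ locally uniformly off the closed set $D=\{e^{\ii\theta}=e^{\ii\theta'}\}$. This set is $\nu\otimes\nu$-null because $\nu$ has no atoms. So there are continuous cutoffs $0\le\chi\le1$, equal to $1$ near $D$, with $\iint\chi\,d\nu\,d\nu$ arbitrarily small. Splitting $J_r=\chi J_r+(1-\chi)J_r$ shows that $I(\nu_r;g,J_r)\to I(\nu;g,J)$ almost surely.

Next, we have
\[
|\nu_r|^s\le\EE\bigl[1+|\nu|+|\nu|^s\bigm|\cB_r\bigr].
\]
This follows from \eqref{eq:mart}, by Jensen's inequality if $s\notin[0,1]$ and by $x^s\le1+x$ otherwise. Since $s<b^{-2}$, the variable $1+|\nu|+|\nu|^s$ is integrable by Proposition~\ref{prop:gmc}(b). By \eqref{eq:Ibound}, the variables $I(\nu_r;g,J_r)$ are then uniformly integrable. This proves \eqref{eq:loop} for $f\in C^1([0,2\pi])$.

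\smallskip\noindent\emph{Step 4: adding the singularity.}
Now let $f=bh+bP\theta+abG$. For $0<\delta\le1$, equation \eqref{eq:loop} holds for
\[
f_\delta=bh+bP\theta-ab\log\bigl(\delta+4\sin^2\tfrac\theta2\bigr).
\]
As $\delta\downarrow0$ we have $f_\delta\to f$ and $f_\delta'\to f'$ on $(0,2\pi)$. The derivative of the logarithm is at most $|\cot\frac\theta2|$ in absolute value, so $\psi f_\delta'$ is uniformly bounded. Also $e^{f_\delta}\le e^f+e^{f_1}$, which is almost surely $M$-integrable by Lemma~\ref{lem:finite}. By dominated convergence,
\[
I(e^{f_\delta}M;\psi'+\psi f_\delta',J)\longrightarrow I(e^fM;\psi'+\psi f',J)\qquad\text{almost surely}.
\]
If $a\ge0$, then $f_\delta\ge f_1$ and $s\le0$. If $a<0$, then $f_\delta\le f_1$ and $s>0$. In both cases $|e^{f_\delta}M|^s\le|e^{f_1}M|^s$, and the right side is integrable. By \eqref{eq:Ibound} the expectations converge too. \qed

\subsection{Proof of Theorem~\ref{thm:ward}}
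Let $p_k=\int e^{\ii k\theta}d\mu_h$ and $U(h)=\EE[p_0^s]$. We have $\partial_kp_l=bp_{k+l}$ and $|p_k|\le p_0$. So every derivative of $p_0^s$ is bounded by a constant times $|\mu_0|^s$, locally uniformly in $h$. It follows that $U$ and $W$ are smooth and that
\begin{equation}\label{eq:dU}
\begin{aligned}
\partial_kU&=bs\,\EE[p_0^{s-1}p_k],\\
(\partial_k\partial_l-b\partial_{k+l})U&=b^2s(s-1)\,\EE[p_0^{s-2}p_kp_l].
\end{aligned}
\end{equation}
In particular $\partial_0U=-aU$, so $\partial_0W=0$.

Write $z=e^{\ii\theta}$ and $w=e^{\ii\theta'}$, and take $\psi=-\ii(z^n-1)$ in Proposition~\ref{prop:loop}. Since $G'(\theta-\theta')=-\ii\frac{z+w}{z-w}$, we have
\[
J=-\Bigl(z^n+w^n+2\sum_{k=1}^{n-1}z^kw^{n-k}\Bigr),\qquad
\frac12\iint J\,d\mu_h\,d\mu_h=-\sum_{k=0}^{n-1}p_kp_{n-k}.
\]
Setting $w=1$ in $J$ gives $\psi G'$. Hence
\begin{multline*}
\psi'+\psi f'=nz^n+b\sum_{k\in\ZZ}kh_k(z^{k+n}-z^k)-\ii bP(z^n-1)\\
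-ab\Bigl(z^n+1+2\sum_{k=1}^{n-1}z^k\Bigr).
\end{multline*}
Multiply \eqref{eq:loop} by $s$ and use \eqref{eq:dU}. With $T=\sum_{k\in\ZZ}kh_k(\partial_{k+n}-\partial_k)$, the result is
\begin{multline*}
\Bigl(\frac nb\partial_n+T-\ii P(\partial_n-\partial_0)-a\Bigl(\partial_n+\partial_0+2\sum_{k=1}^{n-1}\partial_k\Bigr)\\
-\sum_{k=0}^{n-1}(\partial_k\partial_{n-k}-b\partial_n)\Bigr)U=0 .
\end{multline*}
Substitute $\partial_0U=-aU$ and $b+b^{-1}=Q$. The equation becomes
\[
\Bigl((nQ-\ii P)(\partial_n+a)-\sum_{k=1}^{n-1}(\partial_k+a)(\partial_{n-k}+a)+T\Bigr)U=na(Q-a)\,U .
\]
Finally, $e^{ah(0)}(\partial_k+a)=\partial_k\circ e^{ah(0)}$ for every $k$, and $T$ commutes with $e^{ah(0)}$. Multiplying by $e^{ah(0)}/U(0)$ gives \eqref{eq:ward}. \qed

\section{Equivalence of the probabilistic block and the Virasoro trace}\label{sec:equiv}

We now prove Theorem~\ref{thm:trace} by building the primary field from $W$. By Appendix~\ref{app:vir}, we may identify $\cV$ with the Fock space $\CC[u_1,u_2,\dots]$, graded by $\deg u_k=k$. The Virasoro algebra acts by $L_0=\Delta+\sum_{k\ge1}ku_k\partial_{u_k}$ and, for $n\ge1$,
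\begin{equation}\label{eq:L}
\begin{aligned}
L_n&=(nQ-\ii P)\partial_{u_n}-\sum_{k=1}^{n-1}\partial_{u_k}\partial_{u_{n-k}}+\sum_{k\ge1}ku_k\partial_{u_{k+n}},\\
L_{-n}&=\frac n2(nQ+\ii P)u_n-\sum_{k=1}^{n-1}\frac{k(n-k)}4u_ku_{n-k}+\sum_{k\ge1}(k+n)u_{k+n}\partial_{u_k}.
\end{aligned}
\end{equation}

Introduce a second set of variables $v_1,v_2,\dots$ and set
\[
S=\sum_{k\ge1}\frac k2u_kv_k,\qquad e^S=\sum_m\kappa_mu^mv^m,\qquad \kappa_m=\prod_{k\ge1}\frac{(k/2)^{m_k}}{m_k!}.
\]
Here $m$ runs over finitely supported sequences of nonnegative integers. The \emph{kernel} of a linear map $A:\cV\to\widehat\cV$ is the formal series $Ae^S:=\sum_m\kappa_m(Au^m)v^m$. Every formal series in $(u,v)$ is the kernel of exactly one such map.

The Taylor expansions of $W$ at $h=0$ in finitely many modes are consistent with each other. They define a formal series $W(u,v)$, where $u_k=h_k$ and $v_k=h_{-k}$ for $k\ge1$. By Theorem~\ref{thm:ward}, this series satisfies \eqref{eq:ward} with $\partial_0=0$.

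\begin{define}
Let $\Psi:\cV\to\widehat\cV$ be the map with kernel $K=e^SW(u,v)$.
\end{define}

\begin{prop}\label{prop:primary}
The map $\Psi$ satisfies \eqref{eq:primary}.
\end{prop}

\begin{prop}\label{prop:trace}
We have $\Tr\Psi_{d,d}=\langle\rho_d\rangle$ for all $d\ge0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:trace} given Propositions~\ref{prop:primary} and~\ref{prop:trace}]
By Lemma~\ref{lem:unique}, the relations \eqref{eq:primary} have at most one solution. Hence $\Phi=\Psi$, and Proposition~\ref{prop:trace} applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:primary}}
First, $\Psi_{0,0}=W(0)=1$. Consider the involution on formal series which conjugates the coefficients and exchanges $u$ with $v$. It fixes $S$, and it fixes $K$ because $W$ is real valued. It turns $L_n$ into the operator $\bar L_n$ obtained by replacing $(u,P)$ with $(v,-P)$.

For $n\ge1$, formula \eqref{eq:L} shows that $L_ne^S$ and $\bar L_{-n}e^S$ both equal
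\[
\Bigl(\frac n2(nQ-\ii P)v_n-\sum_{k=1}^{n-1}\frac{k(n-k)}4v_kv_{n-k}+\sum_{k\ge1}\frac{k(k+n)}2u_kv_{k+n}\Bigr)e^S .
\]
The identity $L_ne^S=\bar L_{-n}e^S$ is clear for $n=0$, and the involution extends it to $n<0$. As $\bar L_{-n}$ acts only on $v$, the kernel of $\Psi L_n$ is $\Psi\bar L_{-n}e^S=\bar L_{-n}K$. The kernel of $L_n\Psi$ is $L_nK$. So we must prove that
\begin{equation}\label{eq:kernel}
(L_n-\bar L_{-n})K-(L_0-\bar L_0)K=n\Delta_\alpha K\qquad\text{for }n\in\ZZ .
\end{equation}
The case $n=0$ is trivial, and the involution exchanges the cases $n$ and $-n$. We may therefore take $n\ge1$.

Apply the Leibniz rule to $K=e^SW$. The terms in which no derivative falls on $W$ cancel, since $L_ne^S=\bar L_{-n}e^S$. What remains is
\begin{multline*}
e^{-S}(L_n-\bar L_{-n})K=\Bigl((nQ-\ii P)\partial_{u_n}-\sum_{k=1}^{n-1}\partial_{u_k}\partial_{u_{n-k}}\\
+\sum_{k\ge1}ku_k\partial_{u_{k+n}}-\sum_{k=1}^{n-1}kv_k\partial_{u_{n-k}}-\sum_{k\ge1}(k+n)v_{k+n}\partial_{v_k}\Bigr)W .
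\end{multline*}
The three sums on the second line are the parts $k>0$, $-n<k<0$ and $k<-n$ of $\sum_{k\in\ZZ}kh_k\partial_{k+n}$. The term $k=-n$ is zero because $\partial_0W=0$. In the same way, $e^{-S}(L_0-\bar L_0)K=\sum_{k\in\ZZ}kh_k\partial_kW$. Thus \eqref{eq:kernel} is the Ward identity \eqref{eq:ward} multiplied by $e^S$. \qed

\subsection{Proof of Proposition~\ref{prop:trace}}
The right side of \eqref{eq:laplace} is finite for every choice of finitely many $h_n$. Hence each vector $(\xi_1,\dots,\xi_N)$ has all exponential moments under $\langle\cdot\rangle$, and we may expand \eqref{eq:laplace} term by term. This gives, coefficient by coefficient,
\[
K=\Bigl\langle\prod_{n\ge1}\exp\Bigl(u_n\xi_n+v_n\bar\xi_n-\frac n2u_nv_n\Bigr)\Bigr\rangle .
\]
The coefficient of $u_n^kv_n^k$ in the $n$-th factor is
\[
\sum_{j=0}^k\frac{|\xi_n|^{2j}}{(j!)^2}\frac{(-n/2)^{k-j}}{(k-j)!}=\frac{(n/2)^k}{k!}\,\ell_k\Bigl(\frac{2|\xi_n|^2}n\Bigr),
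\]
where $\ell_k(x)=\sum_{j=0}^k(-1)^{k-j}\binom kj\frac{x^j}{j!}$ is a Laguerre polynomial up to sign. The diagonal entry of $\Psi$ at the monomial $u^m$ is $\kappa_m^{-1}$ times the coefficient of $u^mv^m$ in $K$. Therefore
\begin{equation}\label{eq:diag}
\Tr\Psi_{d,d}=\Bigl\langle\sum_{m:\ \sum_nnm_n=d}\ \prod_{n\ge1}\ell_{m_n}\Bigl(\frac{2|\xi_n|^2}n\Bigr)\Bigr\rangle .
\end{equation}
On the other hand,
\[
\sum_{k\ge0}\ell_k(x)z^k=\sum_{j\ge0}\frac{x^j}{j!}\frac{z^j}{(1+z)^{j+1}}=\frac1{1+z}\exp\Bigl(\frac{xz}{1+z}\Bigr).
\]
With $z=t^n$ and $x=2|\xi_n|^2/n$, this is the $n$-th factor of \eqref{eq:rho}. So the finite sum in \eqref{eq:diag} equals $\rho_d$. \qed

\begin{remark}
The first coefficient can be checked by hand. At $h=0$, equation \eqref{eq:ward} with $n=1$ and its $\partial_{-1}$-derivative give
\[
(Q-\ii P)\partial_1W=\Delta_\alpha,\qquad (Q-\ii P)\partial_1\partial_{-1}W=(\Delta_\alpha-1)\,\overline{\partial_1W}.
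\]
Hence $\langle\rho_1\rangle=1+2\partial_1\partial_{-1}W(0)=1+\frac{\Delta_\alpha(\Delta_\alpha-1)}{2\Delta}$, in agreement with \cite[(1.6)]{FL10}.
\end{remark}

\appendix

\section{Background on Gaussian multiplicative chaos}\label{app:gmc}

Let $X$ be a Gaussian process and $\mathcal N$ a real random variable such that $(X,\mathcal N)$ is jointly Gaussian and centered. The Cameron--Martin formula states that for every nonnegative measurable functional $\Xi$,
\begin{equation}\label{eq:CM}
\EE\bigl[\Xi(X+\EE[\mathcal NX])\bigr]=\EE\bigl[e^{\mathcal N-\frac12\EE[\mathcal N^2]}\,\Xi(X)\bigr].
\end{equation}

The next proposition lists the standard properties of subcritical GMC that we use; see \cite{Kah85}, \cite[Section 2]{RV14}, \cite{Ber17} and \cite[Chapter 3]{BP}. In the notation of those references, the dimension is $1$ and the coupling constant is $\sqrt2\,b$.

\begin{prop}\label{prop:gmc}
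Let $0<b<1$.
\begin{itemize}
\item[(a)] The limit \eqref{eq:M} exists almost surely in the weak topology. The integrals of any continuous function also converge in $L^1$.
\item[(b)] $\EE[|M|^p]<\infty$ for every real $p<b^{-2}$, including all negative $p$.
\item[(c)] For $0<p<b^{-2}$ and every interval $A\subset[0,2\pi]$ of length $\epsilon$, we have $\EE[M(A)^p]\le C_p\epsilon^{\zeta(p)}$, where $\zeta(p)=(1+b^2)p-b^2p^2$.
\end{itemize}
\end{prop}

\begin{lemma}\label{lem:finite}
Assume \eqref{eq:range2}. Almost surely $M$ has no atoms and $0<|\mu_0|<\infty$. Moreover, $\EE[|\mu_0|^s]<\infty$.
\end{lemma}

\begin{proof}
For $1<p<b^{-2}$ we have $\zeta(p)-1=(p-1)(1-b^2p)>0$. Cover $[0,2\pi]$ by $N$ intervals of length $2\pi/N$. By (c), the largest atom of $M$ has $p$-th moment at most $CN^{1-\zeta(p)}$, so there are no atoms. Since $|M|>0$ by (b), it follows that $|\mu_0|>0$.

The density of $\mu_0$ with respect to $M$ is comparable to $\min(\theta,2\pi-\theta)^{-2ab}$. Decompose $(0,2\pi)$ dyadically toward its endpoints. For $0<p<1$, subadditivity of $x^p$ and (c) give $\EE[|\mu_0|^p]\le C\sum_{j\ge0}2^{j(2abp-\zeta(p))}$. This is finite for small $p$, because $2ab<1+b^2$.

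Finally, the density is bounded below if $s\le0$ and bounded above if $s>0$. In both cases $|\mu_0|^s\le C|M|^s$, and (b) applies.
\end{proof}

\section{Facts on Virasoro modules}\label{app:vir}

We use two classical facts.
\begin{itemize}
\item[(i)] The Verma module with central charge $c>1$ and highest weight $\Delta>0$ is irreducible \cite[Lecture 8]{KR87}.
\item[(ii)] On the Fock space of the relations $[\mathsf a_k,\mathsf a_l]=\frac k2\delta_{k+l,0}$, the operators
\[
L_n=(P+\ii nQ)\mathsf a_n+\sum_{k\ne0,n}\mathsf a_k\mathsf a_{n-k}\quad(n\ne0),\qquad
L_0=\Delta+2\sum_{k\ge1}\mathsf a_{-k}\mathsf a_k
\]
satisfy the Virasoro relations with $c=1+6Q^2$. See \cite[Section 3.4]{KR87}, or \cite[(2.4)]{Tes04} for this normalization.
\end{itemize}
Taking $\mathsf a_k=-\ii\partial_{u_k}$ and $\mathsf a_{-k}=\frac{\ii k}2u_k$ for $k\ge1$ gives \eqref{eq:L}. The polynomial $1$ is a highest weight vector of weight $\Delta$, so it determines a graded homomorphism $\cV\to\CC[u_1,u_2,\dots]$. This map is injective by (i). It is bijective because in degree $d$ both spaces have dimension equal to the number of partitions of $d$.

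A primary field is often defined by $[L_n,\Phi(z)]=z^n(z\partial_z+(n+1)\Delta_\alpha)\Phi(z)$, as in \cite[(1.9)]{FL10}. The case $n=0$ says that $\Phi(z)=z^{L_0-\Delta_\alpha}\Phi(1)z^{-L_0}$. The other cases are then equivalent to the commutation relations \eqref{eq:primary} for $\Phi=\Phi(1)$.

\begin{lemma}\label{lem:unique}
At most one linear map $\Phi:\cV\to\widehat\cV$ satisfies \eqref{eq:primary}.
\end{lemma}

\begin{proof}
In components, with the convention that $\cV_d=0$ for $d<0$, the relations read
\[
L_n\Phi_{d'+n,d}-\Phi_{d',d-n}L_n=(d'-d+n\Delta_\alpha)\Phi_{d',d}.
\]
We determine $\Phi_{d',d}$ by induction on $d+d'$, starting from $\Phi_{0,0}=1$. If $d>0$, then $\cV_d=\sum_{n\ge1}L_{-n}\cV_{d-n}$, and the relations express $\Phi_{d',d}L_{-n}$ through earlier components. If $d=0<d'$, they express $L_n\Phi_{d',0}$ through earlier components for every $n\ge1$. This determines $\Phi_{d',0}$, since by (i) no nonzero vector of $\cV_{d'}$ is killed by all $L_n$ with $n\ge1$.
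\end{proof}

\end{document}
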